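\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\di}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title[The thin obstacle problem for the bi-Laplacian]{Free boundary regularity in the thin obstacle problem for the bi-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thin obstacle problem for the weighted bi-Laplacian, or equivalently the obstacle problem for $(-\Delta)^s$ with $1<s<2$, in every dimension $n\ge2$. For $1<s\le 3/2$, a range which includes the bi-Laplacian, we show that the only homogeneous solutions of degree less than $2s$ are quadratic polynomials and half-space solutions. Suppose that one blow-up of the contact set at a free boundary point is a cone not contained in a hyperplane. We prove that either the solution is $o(r^{2s})$ there, or the free boundary is locally a $C^{1,\gamma}$ hypersurface and the solution has the optimal $C^{2,s-1}$ regularity. A sign condition on the obstacle excludes the first case. For all $1<s<2$ we also prove non-degeneracy and the regularity of flat free boundaries.
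\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the free boundary in the fourth-order thin obstacle problem
\begin{equation}\label{thin}
\left\{
\begin{array}{ll}
\Delta_b^2U=0 & \text{in } B_1\times(0,1),\\[2pt]
\partial_y^bU=0 & \text{on } B_1\times\{0\},\\[2pt]
U\ge\varphi,\quad \partial_y^b\Delta_bU\ge0,\quad (U-\varphi)\,\partial_y^b\Delta_bU=0 & \text{on } B_1\times\{0\}.
\end{array}
\right.
\end{equation}
Here $b\in(-1,1)$, $\Delta_bU\coloneqq y^{-b}\di(y^b\nabla U)$, $\partial_y^bU\coloneqq\lim_{y\to0^+}y^b\partial_yU$, and $\varphi$ is a smooth obstacle. Throughout, $B_r(x_0)$ is a ball in $\RR^n$, $B_r\coloneqq B_r(0)$, and $n\ge2$. For $b=0$, \eqref{thin} is the thin obstacle problem for the bi-Laplacian in $\RR^{n+1}$.

By Yang's extension \cite{Ya}, \eqref{thin} is the local version of the obstacle problem for $(-\Delta)^s$, where $s\coloneqq(3-b)/2\in(1,2)$. We work with the nonlocal formulation. Let $L^1_*$ be the space of functions $v$ such that
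\[
\|v\|_*\coloneqq\int_{\RR^n}\frac{|v(x)|}{(1+|x|)^{n+2s}}\,dx<\infty .
\]

\begin{definition}\label{sol}
Let $D\subset\RR^n$ be open and $f\in L^\infty(D)$. We say that $u\in L^1_*\cap C(D)$ is a solution in $D$, with right-hand side $f$, if $u\ge0$ in $\RR^n$ and
\[
(-\Delta)^su=\mu+f\quad\text{in }D,
\]
where $\mu$ is a nonnegative Radon measure supported in the contact set $\Lambda\coloneqq\{x\in D:u(x)=0\}$. The free boundary is $\Gamma\coloneqq D\cap\partial\Lambda$. A global solution is a solution in $\RR^n$ with $f=0$.
\end{definition}

If $\tilde u$ solves the obstacle problem for $(-\Delta)^s$ with obstacle $\varphi$, then $u=\tilde u-\varphi$ is a solution with $f=-(-\Delta)^s\varphi$. If $U$ is a variational solution of \eqref{thin}, its trace is locally the Riesz potential of the reaction plus a smooth function (compare \cite{Sc1,DHP}). Hence $U(\cdot,0)-\varphi$, multiplied by a cut-off function, is a solution in a smaller ball.

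\subsection{Motivation and previous works}
For second-order obstacle problems, the basic regularity theorem is due to Caffarelli \cite{Ca}: the free boundary is regular wherever the contact set is not too thin. For the Signorini problem and for $(-\Delta)^s$ with $s<1$, the optimal regularity of solutions and the regularity of the free boundary were obtained in \cite{AC,ACS,CSS}. These works depend on the maximum principle and on monotonicity formulas, which together classify the blow-ups.

Much less is known when $s>1$. Building on the work of Frehse \cite{Fr} and Caffarelli and Friedman \cite{CF} on the thick problem, Schild \cite{Sc1} proved that solutions of \eqref{thin} with $b=0$ belong to $C^{1,1}_{\loc}\cap H^3_{\loc}$. He studied the contact set of the planar problem ($n=1$) in \cite{Sc2}. Danielli, Haj Ali and Petrosyan \cite{DHP} proved $C^{1,1}\cap H^{1+s}$ regularity for all $1<s<2$. For the thick biharmonic problem, Aleksanyan \cite{Al} showed that the free boundary of an almost one-dimensional solution is $C^{1,\alpha}$, provided the positivity set is non-tangentially accessible. The survey \cite{DH2} lists the optimal regularity and the structure of the free boundary among the open questions in the area. We know of no published regularity result for the free boundary in \eqref{thin} when $n\ge2$.

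Danielli and Haj Ali \cite{DH1} and Danielli and Gravina \cite{DG} considered penalized versions of \eqref{thin}. There the unilateral conditions are replaced by a law such as $\partial_y^b\Delta_bU=\lambda_-(U^-)^{p-1}-\lambda_+(U^+)^{p-1}$, and \eqref{thin} is the formal limit $\lambda_-\to\infty$, $\lambda_+\to0$. For $b\le0$ and a range of exponents $p\ge2$, the paper \cite{DG} obtains Almgren- and Monneau-type formulas and a stratification of the free boundary. In that setting the boundary term disappears under blow-up. In \eqref{thin} it does not, and the blow-ups solve the same nonlinear problem.

Definition \ref{sol} also covers the Euler--Lagrange conditions for Riesz energies with a smooth external field and kernel $|x|^{-a}$, where $a=n-2s$ is below the Coulomb exponent. See \cite{FM} for explicit minimizers in quadratic fields.

\subsection{Statement of the main results}
We call $x_0\in\Gamma$ \emph{regular} if there are $c>0$ and $\nu\in\Sp^{n-1}$ such that
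\begin{equation}\label{expansion}
u(x)=c\,\big((x-x_0)\cdot\nu\big)_+^{1+s}+o(|x-x_0|^{1+s}).
\end{equation}
We call $x_0$ \emph{degenerate} if $\int u(x)|x-x_0|^{-n-2s}\,dx<\infty$. Since $1+s<2s$, regular points are non-degenerate. A \emph{blow-up of $\Lambda$} at $x_0$ is a closed set which is the local Hausdorff limit of $(\Lambda-x_0)/r_k$ for some sequence $r_k\to0^+$. All cones have their vertex at the origin.

\begin{thm}\label{main}
Let $1<s\le3/2$, let $u$ be a solution, and let $x_0\in\Gamma$. Assume that some blow-up of $\Lambda$ at $x_0$ is a cone which is not contained in a hyperplane. Then exactly one of the following holds:
\begin{itemize}
\item[$(i)$] $x_0$ is regular. For every $\gamma<s-1$ it has a neighborhood in which $\{u>0\}$ is the epigraph of a $C^{1,\gamma}$ function, all free boundary points are regular, and $u\in C^{2,s-1}$.
\item[$(ii)$] $x_0$ is degenerate, and $u(x)=o(|x-x_0|^{2s})$.
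\end{itemize}
If $f\le0$ near $x_0$, then $(i)$ holds.
\end{thm}

By \eqref{expansion}, the exponent $s-1$ in the regularity of $u$ is optimal. For the bi-Laplacian it gives $C^{2,1/2}$. The condition $f\le0$ holds, for instance, for the zero obstacle with nonnegative exterior data.

The main ingredient is the following classification. It assumes no smoothness, convexity or flatness of the contact set.

\begin{thm}\label{cones}
Let $1<s\le3/2$, and let $u$ be a global solution with $u(x)\le C(1+|x|)^{2s-\e}$ for some $\e>0$. Assume that there is a closed cone $\C\ni0$ with $\supp\mu\subset\C\subset\Lambda$. Then $u$ is either a homogeneous quadratic polynomial or $c\,(x\cdot\nu)_+^{1+s}$ with $c>0$ and $\nu\in\Sp^{n-1}$.

In particular, these are the only homogeneous global solutions of degree less than $2s$.
\end{thm}

The range of $s$ is sharp, because $|x_n|^{2s-1}$ is a global solution when $3/2<s<2$. The next two results hold in the whole range $1<s<2$ and make no assumption on the contact set.

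\begin{thm}\label{nondeg}
Let $1<s<2$. There are $\e_0,c_0>0$, depending only on $n$ and $s$, such that the following holds for every solution $u$ and every $x_0\in\Gamma$.
\begin{itemize}
\item[$(i)$] If $x_0$ is degenerate, then $u(x)=o(|x-x_0|^{2s})$. If $f\le0$ near $x_0$, then $x_0$ is non-degenerate.
\item[$(ii)$] If $x_0$ is non-degenerate, then for all small $r$ we have $\sup_{B_r(x_0)}u\ge r^{2s-\e_0}$, and $\{u>0\}\cap B_r(x_0)$ contains a ball of radius $c_0r$.
\end{itemize}
\end{thm}

\begin{thm}\label{flat}
Let $1<s<2$ and $0<\gamma<s-1$. There is $\e_*=\e_*(n,s,\gamma)>0$ with the following property. If $u$ is a solution in $B_4$ and
\[
\|u-(x_n)_+^{1+s}\|_*+\|f\|_{L^\infty(B_4)}\le\e_*,
\]
then $\{u>0\}\cap B_{1/4}=\{x_n>g(x')\}\cap B_{1/4}$ for some $g\in C^{1,\gamma}$. Moreover, every point of $\Gamma\cap B_{1/4}$ is regular, and $u\in C^{2,s-1}(B_{1/4})$.
\end{thm}

\begin{cor}\label{structure}
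Let $1<s\le3/2$, and let $u$ be a solution.
\begin{itemize}
\item[$(i)$] Let $x_0\in\Gamma$ be non-degenerate. If $\Lambda$ has positive upper density at $x_0$, and near $x_0$ it is convex, or star-shaped with respect to $x_0$, or subanalytic, then $x_0$ is regular.
\item[$(ii)$] If $\Hh^{n-1}(\Gamma)<\infty$, then $\Hh^{n-1}$-a.e.\ non-degenerate point at which $\Lambda$ has positive upper density is regular.
\end{itemize}
\end{cor}

We do not prove that every free boundary point admits a conical blow-up. This is what separates Theorem \ref{main} from a complete analogue of Caffarelli's theorem; see Remark \ref{open}.

The proofs rest on two features of the problem. First, for $s\le3/2$ the whole Hessian of $u$ vanishes quasi-everywhere on $\Lambda$. Thus $\Delta u$ solves a Dirichlet problem for $(-\Delta)^{s-1}$, and the second derivatives of $u$ are admissible test functions for it. The use of derivatives of a higher-order solution in a lower-order eigenvalue problem goes back to Payne \cite{Pa}. Here it yields an inequality which, together with an exact identity in spherical harmonics, forces $n-1$ derivatives of $u$ to vanish.

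Second, for $1<s<2$ the kernel of $(-\Delta)^s$ is positive away from the origin, a fact exploited in a different context in \cite{MN}. This destroys the comparison principle, but it makes distant mass press the solution onto the obstacle. We combine this effect with an energy method for dead cores, in the spirit of Bernis \cite{Be}. Theorem \ref{flat} then follows by linearization, a strategy used in \cite{An,Al}. The dead core estimate removes the need for any a priori condition on the positivity set.

\subsection{Outline of the paper}
Section \ref{prelim} contains the linear tools, and Section \ref{regularity} the basic estimates for solutions. In Section \ref{blowups} we prove Theorem \ref{nondeg} and construct blow-ups. Section \ref{classification} is devoted to Theorem \ref{cones}, and Section \ref{flatness} to Theorem \ref{flat}. In Section \ref{FB} we deduce Theorem \ref{main} and Corollary \ref{structure}.

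\section{Preliminary results}\label{prelim}
We write
\[
\sigma\coloneqq s-1,\qquad L\coloneqq(-\Delta)^s,\qquad A\coloneqq(-\Delta)^\sigma,\qquad \|v\|_r\coloneqq\Big(\fint_{B_r}v^2\,dx\Big)^{1/2},
\]
so that $L=-\Delta A$ and $b=1-2\sigma$.

\subsection{Kernels and capacity}
For $v\in L^1_*$, $Lv$ is a tempered distribution. Applying $-\Delta$ to the kernel of $A$, we find a constant $c_s>0$ such that
\begin{equation}\label{kernel}
Lv(x)=c_s\int_{\RR^n}\frac{v(\xi)}{|x-\xi|^{n+2s}}\,d\xi\qquad\text{for }x\notin\supp v.
\end{equation}
We also use a classical one-dimensional computation. For $0<\alpha<2\sigma$, the function $A(x_n)_+^\alpha$ vanishes in $\{x_n>0\}$ if and only if $\alpha=\sigma$, and $A(x_n)_+^\sigma=-c\,(x_n)_-^{-\sigma}$ with $c>0$. Hence $(x_n)_+^{1+s}$ is a global solution. Differentiating its translates and rotations, we see that
\begin{equation}\label{modes}
(x_n)_+^s\,(a_0+a\cdot x),\qquad a_0\in\RR,\ a\in\RR^n,
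\end{equation}
is annihilated by $L$ in $\{x_n>0\}$.

The fundamental solution $\Phi$ of $L$ is a multiple of $|x|^{2s-n}$, or of $\log|x|$ if $n=2s$. It satisfies
\begin{equation}\label{Frehse}
K\coloneqq-\Delta\Phi=c\,|x|^{2\sigma-n}\ \text{ with }c>0,\qquad |D^2\Phi|\le CK.
\end{equation}

The terms \emph{polar} and \emph{quasi-everywhere} (q.e.) refer to the capacity of $H^\sigma(\RR^n)$. The following facts can be found in \cite[Chapters 2, 5--7]{AH}.
\begin{itemize}
\item[(C.1)] A function in $H^\sigma_{\loc}$ has Lebesgue points q.e., and we always use its Lebesgue representative. Every convergent sequence in $H^\sigma_{\loc}$ has a subsequence converging q.e.
\item[(C.2)] A nonnegative measure in $H^{-\sigma}_{\loc}$ vanishes on polar sets and acts on compactly supported $H^\sigma$ functions by integration.
\item[(C.3)] Sets of finite $\Hh^{n-2\sigma}$ measure are polar. In particular, if $\sigma\le1/2$, so are sets of finite $\Hh^{n-1}$ measure.
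\end{itemize}

\subsection{Linear estimates}

\begin{lem}[Interior estimate]\label{interior}
If $v\in L^1_*$, $Lv=F\in L^\infty(B_R)$ in $B_R$, and $r<R$, then
\[
\|v\|_{C^{2,\sigma}(B_r)}+\|v\|_{H^{s+1}(B_r)}\le C\big(\|F\|_{L^\infty(B_R)}+\|v\|_*\big).
\]
\end{lem}
\begin{proof}
Let $\eta\in C_c^\infty(B_{(R-r)/2})$ equal $1$ near the origin. Then $\psi\coloneqq L((1-\eta)\Phi)=\delta_0-L(\eta\Phi)$ is smooth. By \eqref{kernel}, $\psi$ and its derivatives are $O(|x|^{-n-2s})$. In $B_{(R+r)/2}$ we have $v=(\eta\Phi)*F+\psi*v$. The estimate follows because $2+\sigma=s+1<2s$.
\end{proof}

\begin{lem}[Caccioppoli inequality]\label{cacc}
Let $v\in L^1_*\cap H^s_{\loc}(B_2)$, $F\in L^2(B_2)$, and $0\le G\in L^1(B_2)$. Assume that
\[
\langle Lv,\phi v\rangle\le\int\phi\,(|F||v|-G)\,dx\qquad\text{for all }0\le\phi\in C_c^\infty(B_2).
\]
Then
\[
\|v\|_{H^s(B_1)}^2+\int_{B_1}G\,dx\le CN^2,\qquad N\coloneqq\|v\|_{L^2(B_2)}+\|v\|_*+\|F\|_{L^2(B_2)}.
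\]
\end{lem}
\begin{proof}
Let $1\le r<R\le3/2$ and $d\coloneqq(R-r)/3$. Take standard cut-off functions $\eta\in C_c^\infty(B_{r+d})$ and $\zeta\in C_c^\infty(B_R)$ with $\eta=1$ on $B_r$ and $\zeta=1$ on $B_{r+2d}$. Set $v_1\coloneqq\zeta v$. Then
\[
\langle L(\eta v),\eta v\rangle=\langle Lv_1,\eta^2v_1\rangle-\tfrac12\big\langle[[L,\eta],\eta]v_1,v_1\big\rangle .
\]
Since
\[
\big||\xi+\theta+\theta'|^{2s}-|\xi+\theta|^{2s}-|\xi+\theta'|^{2s}+|\xi|^{2s}\big|\le C|\theta||\theta'|(|\xi|+|\theta|+|\theta'|)^{2\sigma},
\]
Plancherel's theorem shows that the double commutator maps $H^1$ to $H^{-1}$, with norm at most $Cd^{-m}$ for some $m=m(n)$. By \eqref{kernel}, $|L(v-v_1)|\le Cd^{-n-2s}\|v\|_*$ on $\supp\eta$.

Let $Z(r)\coloneqq\|v\|^2_{H^s(B_r)}+\int_{B_r}G$. The hypothesis with $\phi=\eta^2$, followed by interpolation of $H^1$ between $L^2$ and $H^s$, gives
\[
Z(r)\le Cd^{-m'}\big(\|v\|_{H^1(B_R)}^2+N^2\big)\le\tfrac12Z(R)+Cd^{-m''}N^2 .
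\]
The usual iteration lemma \cite[Lemma 6.1]{Gi} concludes the proof.
\end{proof}

The reduction to one dimension in the next proof is a familiar device; see, for example, \cite{RS}.

\begin{lem}[Liouville theorem in the half-space]\label{liouville}
Let $\kappa<2s$, and let $v\in H^s_{\loc}(\RR^n)$ satisfy $\|v\|_R\le CR^\kappa$ for $R\ge1$. If $v=0$ in $\{x_n<0\}$ and $Lv=0$ in $\{x_n>0\}$, then $v$ has the form \eqref{modes}.
\end{lem}
\begin{proof}
\textbf{Step 1:} Assume that $v=g(x_n)$. The tempered distributions $g$ and $T\coloneqq(-d^2/dt^2)^sg$ are supported in $[0,\infty)$ and $(-\infty,0]$, respectively. Their Fourier transforms therefore extend holomorphically to $\{\operatorname{Im}z<0\}$ and $\{\operatorname{Im}z>0\}$. These extensions are bounded by $C(1+|z|)^m(1+|\operatorname{Im}z|^{-m})$ for some $m$.

On $\RR\setminus\{0\}$ we have $(i\xi)^s\hat g=(-i\xi)^{-s}\hat T$. Hence $(iz)^s\hat g(z)$ and $(-iz)^{-s}\hat T(z)$ glue to a holomorphic function $J$ on $\mathbb C\setminus\{0\}$; see \cite[Section 3.1]{Ho}. Averaging the subharmonic function $\log|J|$ over the disc with center $z$ and radius $|z|/2$, we find that $J$ has polynomial growth at $0$ and at $\infty$. So $J$ is a Laurent polynomial, and on $(0,\infty)$ the function $g$ is a finite combination of the powers $t^{s+k}$, $k\in\mathbb Z$.

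Since $g\in H^s_{\loc}(\RR)$ vanishes for $t<0$, the powers with $k<0$ do not occur. Since $\kappa<s+2$, neither do those with $k\ge2$. Thus $g=a_0t_+^s+a_nt_+^{s+1}$.

\textbf{Step 2:} In general, $\phi v$ is a limit in $H^s$ of functions in $C_c^\infty(\{x_n>0\})$, so $\langle Lv,\phi v\rangle=0$ for every test function $\phi$. Lemma \ref{cacc}, applied to $v(R\,\cdot)$, gives $\|\nabla v\|_R\le CR^{\kappa-1}$. Applying the same lemma to difference quotients, we see that for $i<n$ the function $\partial_iv$ satisfies our hypotheses with $\kappa-1$ in place of $\kappa$. By induction, the tangential derivatives of order $j>\kappa+n/2$ vanish.

Assume $v\not\equiv0$, and let $j$ be the highest order of a nonzero tangential derivative. Such a derivative depends only on $x_n$, so Step 1 gives $\kappa-j\ge s$. Hence $j\le1$. As $\kappa-1<s+1$, Step 1 also gives $\partial_iv=a_i(x_n)_+^s$ for $i<n$. We conclude by applying Step 1 to $v-\sum_{i<n}a_ix_i(x_n)_+^s$.
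\end{proof}

\section{Regularity of solutions}\label{regularity}
The following estimate is essentially contained in \cite{Fr,CF,Sc1,DHP}. We give the short proof because we need it in terms of $\|u\|_*$. By scaling and covering, it holds for any pair of nested balls.

\begin{prop}\label{C11}
Let $u$ be a solution in $B_2$, and set $M\coloneqq\|u\|_*+\|f\|_{L^\infty(B_2)}$. Then $\mu\in H^{-\sigma}_{\loc}(B_2)$,
\[
\|u\|_{C^{1,1}(B_1)}+\|u\|_{H^{s+1}(B_1)}\le CM,
\]
and $\mu(B_r(x))\le CMr^{n-2\sigma}$ for $x\in B_1$ and $r\le1/4$.
\end{prop}
\begin{proof}
Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $\overline B_{7/4}$ and $\overline B_{5/4}$. Testing the equation with a cut-off function gives $\mu'(\RR^n)\le CM$. By Lemma \ref{interior}, $u-\Phi*\mu'$ is bounded by $CM$ in $C^2(B_{3/2})\cap H^{s+1}(B_{3/2})$. In particular, $|\Delta u+K*\mu'|\le CM$ in $B_{3/2}$.

At a point $x\in\Lambda\cap B_{3/2}$ the function $u$ has a minimum. Therefore $\limsup_{r\to0}\fint_{B_r(x)}\Delta u\ge0$, since otherwise the spherical means of $u$ would be negative for small radii. By lower semicontinuity, $K*\mu'(x)\le CM$.

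Thus $K*\mu''\le CM$ on $\supp\mu''$. Comparing any point with a nearest point of $\supp\mu''$, we obtain $K*\mu''\le2^nCM$ in $\RR^n$. This gives the bound on $\mu(B_r(x))$ and, by \eqref{Frehse}, the bound on $D^2u$. Finally, $\int K*\mu''\,d\mu''\le CM^2$. This means that $\mu''\in\dot H^{-\sigma}$, and hence $D^2\Phi*\mu''\in\dot H^\sigma$.
\end{proof}

\begin{lem}\label{hessian}
If $s\le3/2$ and $u$ is a solution, then $D^2u=0$ q.e.\ on $\Lambda$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of Lebesgue points $x\in\Lambda$ of $D^2u$ at which $D^2u(x)\ne0$. By (C.1), it is enough to show that $\Sigma$ is polar.

The Lipschitz map $\nabla u$ is differentiable at each $x\in\Sigma$, and it vanishes on $\Lambda$. Hence $D^2u(x)(z-x)=o(|z-x|)$ for $z\in\Lambda$. So there are a vector $e$ in a fixed countable dense subset of $\Sp^{n-1}$ and an integer $k$ such that
\[
|e\cdot(z-x)|\le\tfrac12|z-x|\qquad\text{for all }z\in\Lambda\cap B_{1/k}(x).
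\]
For fixed $e$ and $k$, the points $x$ with this property lie locally on a Lipschitz graph over $e^\perp$. By (C.3), $\Sigma$ is polar.
\end{proof}

\section{Non-degeneracy and blow-up solutions}\label{blowups}
The next lemma replaces the usual barrier argument. After scaling and translation, it applies to any fixed ball.

\begin{lem}[Dead cores]\label{dead}
Let $u_k$ be solutions in $B_3$ with right-hand sides $f_k$. Assume that $\|u_k\|_*+\|f_k\|_{L^\infty}$ is bounded, that $\inf_k\|u_k\|_*>0$, and that
\[
\|f_k^+\|_{L^\infty(B_3)}\to0,\qquad\int_{B_2}u_k\,dx\to0 .
\]
Then $u_k\equiv0$ in $B_1$ for all large $k$.
\end{lem}
\begin{proof}
There is $c_1>0$ such that, for large $k$,
\[
c_s\int_{\RR^n\setminus B_2}\frac{u_k(\xi)}{|x-\xi|^{n+2s}}\,d\xi\ge f_k(x)+c_1\qquad\text{for a.e. }x\in B_2 .
\]
We drop the index $k$. Let $B_{4\varrho}(z)\subset B_2$, and let $\zeta\in C_c^\infty(B_{4\varrho}(z);[0,1])$ equal $1$ on $B_{3\varrho}(z)$. By \eqref{kernel} and $u\ge0$, we have $L(\zeta u)\le\mu-c_1$ in $B_{2\varrho}(z)$. Since $u=0$ on $\supp\mu$, a rescaled version of Lemma \ref{cacc} applies to $\zeta u$ with $F=0$ and $G=c_1u$. It gives
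\begin{equation}\label{reverse}
\int_{B_\varrho(z)}u\,dx\le C\varrho^{-2s}\int_{B_{4\varrho}(z)}u^2\,dx .
\end{equation}

Set $r_j\coloneqq1+2^{-j}$ and $I_j\coloneqq\int_{B_{r_j}}u$. By Proposition \ref{C11}, the Lipschitz norm of $u$ in $B_2$ is bounded independently of $k$. Hence $\sup_{B_{r_j}}u\le CI_j^{1/(n+1)}$. Cover $B_{r_{j+1}}$, with bounded overlap, by balls of radius $\varrho=2^{-j-3}$ centered in $B_{r_{j+1}}$. Summing \eqref{reverse} over these balls yields
\[
I_{j+1}\le C\,4^{sj}I_j^{1+\frac1{n+1}} .
\]
If $I_0$ is small enough, then $I_j\to0$. This proves the lemma.
\end{proof}

Let $0\in\Gamma$, and define
\[
m(r)\coloneqq\int_{\RR^n}\frac{u(x)}{(r+|x|)^{n+2s}}\,dx,\qquad u_r(x)\coloneqq\frac{u(rx)}{r^{2s}m(r)} .
\]
Then $\|u_r\|_*=1$, and $u_r$ is a solution in $D/r$ with right-hand side $f_r\coloneqq f(r\,\cdot)/m(r)$. The function $m$ is positive and decreasing. The origin is degenerate if and only if $m(0^+)<\infty$.

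\begin{proof}[Proof of Theorem \ref{nondeg}]
We may assume that $x_0=0$.

\textbf{Step 1:} If $m(0^+)<\infty$, then $\int_{B_r}u=o(r^{n+2s})$, so $u_r\to0$ in $L^1_{\loc}$. By Proposition \ref{C11} the convergence is locally uniform, that is, $u=o(|x|^{2s})$. If in addition $f\le0$ near the origin, Lemma \ref{dead} shows that $u$ vanishes near the origin. This contradicts $0\in\Gamma$.

\textbf{Step 2:} By Lemma \ref{dead}, there is $c_2=c_2(n,s)>0$ with the following property. Every solution $v$ in $B_3$ with $\|v\|_*=1$, with right-hand side bounded by $c_2$, and with the origin on its free boundary satisfies $\int_{B_2}v\ge c_2$.

If $m(0^+)=\infty$, then $f_r\to0$ uniformly. So $\int_{B_2}u_r\ge c_2$ for all $r$ below some $r_0$. For such $r$,
\[
\frac{m(r/2)}{m(r)}=\int_{\RR^n}\frac{u_r(x)}{(\frac12+|x|)^{n+2s}}\,dx\ge1+c_3,\qquad c_3=c_3(n,s)>0 .
\]
Iterating, we find $\e_0=\e_0(n,s)\in(0,\sigma/2)$ such that
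\begin{equation}\label{doubling}
m(Rr)\le CR^{-2\e_0}m(r)\qquad\text{for }1\le R\le r_0/r .
\end{equation}
Therefore $\sup_{B_{2r}}u\ge cr^{2s}m(r)\ge c'r^{2s-2\e_0}$. The uniform Lipschitz bound for $u_r$, together with $\int_{B_2}u_r\ge c_2$, provides the ball in $\{u>0\}$.
\end{proof}

\begin{lem}\label{compact}
Let $0\in\Gamma$ be non-degenerate, and let $r_k\to0^+$. Along a subsequence, $u_{r_k}\to u_0$ locally uniformly and in $L^1_*$, and the measures $\mu_k$ associated with $u_{r_k}$ converge weakly to $\mu_0=Lu_0$. Moreover, $u_0$ is a global solution with $\|u_0\|_*=1$ and $u_0(x)\le C(1+|x|)^{2s-\e_0}$.
\end{lem}
\begin{proof}
Locally uniform convergence of a subsequence follows from Proposition \ref{C11}. By \eqref{doubling}, for each $R\ge1$ and all small $r$,
\[
\int_{\RR^n}\frac{u_r(x)}{(R+|x|)^{n+2s}}\,dx=\frac{m(Rr)}{m(r)}\le CR^{-\e_0}.
\]
So the tails are uniformly small, and the convergence holds in $L^1_*$. Consequently $\mu_k\rightharpoonup Lu_0$, and this measure vanishes on $\{u_0>0\}$. The same inequality gives $\|u_0(R\,\cdot)\|_*\le CR^{2s-\e_0}$. The pointwise bound then follows from Proposition \ref{C11}.
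\end{proof}

\section{Classification of homogeneous blow-up solutions}\label{classification}
Throughout this section, $1<s\le3/2$, so that $2\sigma\le1$. We denote by $F_\ell$ the projection of $F|_{\Sp^{n-1}}$ onto the spherical harmonics of degree $\ell$. The norms of these projections are taken in $L^2(\Sp^{n-1})$.

Let $0<\alpha<2\sigma$, and let $Y$ be a spherical harmonic of degree $\ell$. The formula for the Fourier transform of homogeneous functions (see \cite[Chapter IV]{SW} or \cite{DKK}) gives, in polar coordinates,
\begin{equation}\label{multiplier}
A(r^\alpha Y)=m_\ell\,r^{\alpha-2\sigma}Y,\qquad
m_\ell\coloneqq4^\sigma\,\frac{\Gamma\big(\frac{\ell+n+\alpha}2\big)\,\Gamma\big(\frac{\ell-\alpha}2+\sigma\big)}{\Gamma\big(\frac{\ell-\alpha}2\big)\,\Gamma\big(\frac{\ell+n+\alpha}2-\sigma\big)} .
\end{equation}
In this formula $\Gamma$ is Euler's function. Since $0<\alpha<2\sigma\le1$, we have
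\begin{equation}\label{signs}
m_0<0,\qquad m_\ell>0\ \text{ for }\ell\ge1,
\end{equation}
and $m_\ell$ is comparable to $\ell^{2\sigma}$ for large $\ell$.

\begin{prop}\label{homogeneous}
Let $0<\alpha<2\sigma$, and let $u\not\equiv0$ be a global solution which is homogeneous of degree $2+\alpha$. Then $\alpha=\sigma$ and $u=c\,(x\cdot\nu)_+^{1+s}$.
\end{prop}
\begin{proof}
Set $w\coloneqq\Delta u$. It is homogeneous of degree $\alpha$, belongs to $H^\sigma_{\loc}$, and satisfies $Aw=-\mu$. Neither $w$ nor $\mu$ vanishes identically, since $u$ is not a polynomial. We use the constants
\[
\beta\coloneqq1+\alpha,\qquad\tau\coloneqq\beta-2\sigma\in(0,1),\qquad\vartheta\coloneqq n+2\alpha-2\sigma=\beta+\tau+n-2 .
\]

\textbf{Step 1:} (\emph{An inequality}) Fix $\omega\in C_c^\infty(0,\infty)$ with $\int_0^\infty\omega(r)r^{\vartheta-1}\,dr=1$. For $F,G\in H^\sigma_{\loc}(\RR^n\setminus\{0\})$ homogeneous of degree $\alpha$, set
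\[
Q(F,G)\coloneqq\langle AF,\omega(|x|)G\rangle=\sum_{\ell\ge0}m_\ell\int_{\Sp^{n-1}}F_\ell G_\ell\,d\Hh^{n-1}.
\]
The second equality follows from \eqref{multiplier} by density.

If $F=0$ q.e.\ on $\Lambda$, then $Q(w,F)=-\int\omega F\,d\mu=0$ by (C.2). By Lemma \ref{hessian} this applies to $F=w$, so $Q(w,w)=0$. In view of \eqref{signs}, $w$ has nonzero mean on the sphere. Given such an $F$, we can therefore choose $t$ so that $F-tw$ has zero mean. Then $Q(F,F)=Q(F-tw,F-tw)\ge0$.

Now let $e\in\RR^n$ and $v\coloneqq\partial_eu$. This function is homogeneous of degree $\beta$ and belongs to $H^s_{\loc}$. Lemma \ref{hessian} allows us to take $F=\partial_iv$, and we obtain
\begin{equation}\label{Epos}
E(v)\coloneqq\sum_{i=1}^nQ(\partial_iv,\partial_iv)\ge0 .
\end{equation}

\textbf{Step 2:} (\emph{An identity}) For $\psi\in C_c^\infty$, and by density for compactly supported $\psi\in H^s$, we have
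\[
\sum_{i=1}^n\langle A\partial_iv,\partial_i\psi\rangle=\langle Aw,\partial_e\psi\rangle=-\int\partial_e\psi\,d\mu .
\]
For $\psi=\omega(|x|)v$ the right-hand side is zero, because $v$ and $\nabla v$ vanish q.e.\ on $\Lambda$. Moreover, $\partial_i\psi=\omega\,\partial_iv+r\omega'(r)\,x_iv/|x|^2$ and $\int_0^\infty r\omega'(r)r^{\vartheta-1}\,dr=-\vartheta$. Hence
\begin{equation}\label{EB}
E(v)=\vartheta B(v),\qquad B(v)\coloneqq\sum_{i=1}^nQ\Big(\partial_iv,\frac{x_iv}{|x|^2}\Big).
\end{equation}

\textbf{Step 3:} (\emph{Diagonalization}) We regard $E$ and $B$ as quadratic forms on all $\beta$-homogeneous functions whose restriction lies in $H^s(\Sp^{n-1})$. They are continuous and $O(n)$-invariant. By Schur's lemma, spherical harmonics of different degrees are orthogonal for both forms.

Let $P$ be a homogeneous harmonic polynomial of degree $\ell\ge1$ with unit norm on the sphere, and set $k\coloneqq\ell+n-2$. The polynomials
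\[
P_i^-\coloneqq\frac{\partial_iP}{\ell+k},\qquad P_i^+\coloneqq x_iP-|x|^2P_i^-
\]
are harmonic, of degrees $\ell-1$ and $\ell+1$. Since $\int_{\Sp^{n-1}}|\nabla P|^2=\ell(\ell+k)$, they satisfy
\[
\sum_i\|P_i^-\|^2=\frac{\ell}{\ell+k},\qquad\sum_i\|P_i^+\|^2=\frac{k}{\ell+k}.
\]
For $V\coloneqq|x|^{\beta-\ell}P$ we have, on the sphere,
\[
x_iV=P_i^-+P_i^+,\qquad\partial_iV=(\beta+k)P_i^-+(\beta-\ell)P_i^+ .
\]
Formula \eqref{multiplier} gives
\[
\frac{m_{\ell+1}}{m_{\ell-1}}=\frac{(k+\beta)(\ell-\tau)}{(\ell-\beta)(k+\tau)} .
\]
Consequently, there is a number $q_\ell$ such that
\[
(\beta+k)\,m_{\ell-1}=(\tau+k)\,q_\ell,\qquad(\beta-\ell)\,m_{\ell+1}=(\tau-\ell)\,q_\ell .
\]
By \eqref{signs}, $q_1<0$ and $q_\ell>0$ for $\ell\ge2$. With $\lambda_\ell\coloneqq\ell(\ell+n-2)$, we find
\begin{align*}
B(V)&=q_\ell\,\frac{\ell(\tau+k)+k(\tau-\ell)}{\ell+k}=\tau q_\ell,\\
E(V)&=q_\ell\,\frac{\ell(\beta+k)(\tau+k)+k(\beta-\ell)(\tau-\ell)}{\ell+k}=(\beta\tau+\lambda_\ell)\,q_\ell .
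\end{align*}

\textbf{Step 4:} (\emph{Reduction to one dimension}) Choose $e$ so that $v=\partial_eu$ has zero mean on the sphere. This is a single linear condition on $e$. Set $S\coloneqq\sum_{\ell\ge1}q_\ell\|v_\ell\|^2$. By Step 3, \eqref{Epos} and \eqref{EB} become
\[
\sum_{\ell\ge1}(\beta\tau+\lambda_\ell)\,q_\ell\|v_\ell\|^2=\vartheta\tau S\ge0 .
\]
Since $\tau>0$, we get $S\ge0$. We now subtract $(\beta\tau+\lambda_1)S$ from both sides of the identity. Using $\vartheta-\beta=\tau+n-2$ and $\lambda_1=n-1$, we arrive at
\[
\sum_{\ell\ge2}(\lambda_\ell-\lambda_1)\,q_\ell\|v_\ell\|^2=(\tau-1)(\tau+n-1)\,S\le0 .
\]
Each term on the left is nonnegative, so $v_\ell=0$ for $\ell\ge2$. Then $0\le S=q_1\|v_1\|^2$ forces $v_1=0$. Thus $v\equiv0$.

It follows that $u$ is constant in $n-1$ independent directions. After a rotation,
\[
u=a_+(x_n)_+^{2+\alpha}+a_-(x_n)_-^{2+\alpha}.
\]
By (C.2) and (C.3), the nonzero measure $\mu$ is not supported in $\{x_n=0\}$. So one of the coefficients vanishes, say $a_-=0$. Then $A(x_n)_+^\alpha=0$ in $\{x_n>0\}$, which gives $\alpha=\sigma$.
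\end{proof}

It remains to show that a conical contact set forces homogeneity. For positive $\sigma$-harmonic functions in cones, this is a result of Ba\~nuelos and Bogdan \cite{BB}. We argue by separation of variables, which needs no sign condition.

\begin{proof}[Proof of Theorem \ref{cones}]
If $\mu=0$, the Fourier transform of $u$ is supported at the origin. So $u$ is a polynomial of degree less than $2s\le3$. Since $u\ge0$ and $u(0)=0$, it is a homogeneous quadratic. From now on we assume that $\mu\ne0$, so that $\C$ is not polar. We may also assume that $\e<2\sigma$.

\textbf{Step 1:} By Proposition \ref{C11} and scaling, $w\coloneqq\Delta u\in H^\sigma_{\loc}$ satisfies $|w|\le C(1+|x|)^{2\sigma-\e}$, and $Aw=-\mu$. Let $W$ be the Caffarelli--Silvestre extension of $w$ to $\RR^{n+1}_+$ (see \cite{CS}). It is locally in $H^1(y^b)$ and satisfies $|W(X)|\le C(1+|X|)^{2\sigma-\e}$. For some $d_\sigma>0$ and every $\phi\in H^1(\RR^{n+1}_+;y^b)$ with bounded support,
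\begin{equation}\label{weakW}
\int_{\RR^{n+1}_+}y^b\,\nabla W\cdot\nabla\phi\,dX=-d_\sigma\int_{\RR^n}\phi(x,0)\,d\mu .
\end{equation}

Let $\mathcal V$ be the set of $\phi\in H^1(\Sp^n_+;y^b)$ such that the trace of $\phi(X/|X|)$ on $\{y=0\}$ vanishes q.e.\ on $\C$. By (C.1), $\mathcal V$ is a closed subspace. It embeds compactly and densely in $L^2(\Sp^n_+;y^b)$. Hence the weighted Dirichlet form on $\mathcal V$ has an orthonormal basis of eigenfunctions $\phi_j$. We write the eigenvalues as $\alpha_j(\alpha_j+n-2\sigma)$, with $0\le\alpha_1\le\alpha_2\le\cdots$.

On the full space $H^1(\Sp^n_+;y^b)$, the eigenfunctions are restrictions of homogeneous polynomials (see \cite{CSS}), and the eigenvalue $0$ is simple. The min-max principle therefore gives $\alpha_2\ge1$.

We claim that $W(r\,\cdot)\in\mathcal V$ for a.e.\ $r>0$. For $\eta\in C_c^\infty(0,\infty)$, the function
\[
X\mapsto\int_0^\infty\eta(\varrho|X|)\,W(\varrho X)\,\frac{d\varrho}{\varrho}
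\]
is $0$-homogeneous. By Lemma \ref{hessian}, it is an average of functions whose traces vanish q.e.\ on the cone $\C$. Its restriction to $\Sp^n_+$, which is $\int_0^\infty\eta(r)W(r\,\cdot)\,dr/r$, thus lies in $\mathcal V$. The claim follows by letting $\eta$ concentrate at a point.

\textbf{Step 2:} Write $W(r\theta)=\sum_jc_j(r)\phi_j(\theta)$, and test \eqref{weakW} with $\eta(r)\phi_j(\theta)$. The right-hand side vanishes because $\supp\mu\subset\C$. We obtain
\[
c_j''+\frac{n+b}{r}\,c_j'=\frac{\alpha_j(\alpha_j+n-2\sigma)}{r^2}\,c_j .
\]
Since $W$ is bounded near the origin, $c_j$ is a multiple of $r^{\alpha_j}$. For $j\ge2$ we have $\alpha_j\ge1>2\sigma-\e$, so the growth bound gives $c_j=0$.

Thus $w$ is homogeneous of degree $\alpha\coloneqq\alpha_1<2\sigma$. If $\alpha$ were zero, then $\phi_1$ and $w$ would be constant, contrary to $\mu\ne0$. Hence $0<\alpha<2\sigma$.

\textbf{Step 3:} For $\varrho>0$, the function $p\coloneqq u-\varrho^{-2-\alpha}u(\varrho\,\cdot)$ is harmonic and is $o(|x|^3)$ at infinity. So it is a polynomial of degree at most two. Its value and gradient vanish at the origin. By Lemma \ref{hessian}, its Hessian vanishes q.e.\ on the non-polar set $\C$. Hence $p=0$. This shows that $u$ is homogeneous of degree $2+\alpha$, and Proposition \ref{homogeneous} applies.

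Finally, let $u$ be a homogeneous global solution of degree less than $2s$. It satisfies the hypotheses of the theorem with $\C=\Lambda$, provided that $u(0)=0$. The only other possibility is a positive constant, which has no contact point.
\end{proof}

\section{Improvement of flatness}\label{flatness}
In this section $1<s<2$. We fix $\gamma\in(0,\sigma)$ and $\kappa\in(1+s+\gamma,2s)$, and set
\[
[v]\coloneqq\sup_{R\ge1}R^{-\kappa}\|v\|_R,\qquad h_p(x)\coloneqq c\,(x\cdot\nu-t)_+^{1+s}\quad\text{for }p=(c,\nu,t).
\]
Note that $\|v\|_*\le C[v]$. Let $\mathcal P\coloneqq[1/2,2]\times\Sp^{n-1}\times[-1,1]$. Near $\mathcal P$ we have $[h_p-h_{p'}]\le C|p-p'|$.

The map $p\mapsto h_p\in L^2(B_2)$ is an injective $C^1$ immersion on $\mathcal P$, and hence it is bi-Lipschitz. At $p=(c,e_n,0)$, the range of its differential is the space of the functions \eqref{modes}.

\begin{lem}\label{improve}
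There are $\rho,\e_1\in(0,1/2)$ and $C_0>0$ with the following property. Let $u$ be a solution in $B_{1/\e_1}$ with $0\in\Gamma$. Assume that, for some $p\in\mathcal P$ and $\e\in(0,\e_1]$,
\[
[u-h_p]\le\e,\qquad\|f\|_{L^\infty}\le\e_1\e .
\]
Then there is $p'=(c',\nu',t')$ such that
\[
|p'-p|\le C_0\e,\qquad|t'|\le\rho,\qquad\big[(u-h_{p'})(\rho\,\cdot)\big]\le\rho^{1+s+\gamma}\e .
\]
\end{lem}
\begin{proof}
The constants $C_0$ and $\rho$ are fixed in Step 3 and depend only on $n$, $s$, $\gamma$ and $\kappa$. Suppose that the conclusion fails for solutions $u_k$ in $B_k$, with $p_k=(c_k,\nu_k,t_k)$, $\e_k\le1/k$, and $\|f_k\|_{L^\infty}\le\e_k/k$. After a rotation and along a subsequence, $\nu_k=e_n$ and $p_k\to p=(c,e_n,t)$.

\textbf{Step 1:} We have $u_k\to h_p$ in $L^1_*$ and, by Proposition \ref{C11}, locally uniformly. By Lemma \ref{dead}, on each compact subset of $\{x_n<t\}$ we have $u_k=0$ for large $k$. On each compact subset of $\{x_n>t\}$ we have $u_k>0$ for large $k$. Since the origin is a free boundary point of every $u_k$, it follows that $t=0$.

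\textbf{Step 2:} Set $v_k\coloneqq(u_k-h_{p_k})/\e_k$, so that $[v_k]\le1$. Both $u_k$ and $h_{p_k}$ are nonnegative, and each vanishes on the support of its own measure. Hence, for every test function $\phi\ge0$ supported in $B_k$,
\[
\langle Lv_k,\phi v_k\rangle
=-\frac1{\e_k^2}\Big(\int\phi\,h_{p_k}\,d\mu_k+\int\phi\,u_k\,Lh_{p_k}\,dx\Big)+\frac1{\e_k}\int\phi f_kv_k\,dx
\le\frac1k\int\phi\,|v_k|\,dx .
\]
By Lemma \ref{cacc}, the sequence $v_k$ is bounded in $H^s_{\loc}$. Along a subsequence it converges in $L^2_{\loc}$ and in $L^1_*$ to some $v\in H^s_{\loc}$ with $[v]\le1$. Step 1 gives $v=0$ in $\{x_n<0\}$ and $Lv=0$ in $\{x_n>0\}$. By Lemma \ref{liouville}, $v$ has the form \eqref{modes}. Its coefficients are bounded by a universal constant because $[v]\le1$.

\textbf{Step 3:} We can therefore find universal constants $C_0$, $C_1$ and parameters $p_k'$ such that
\[
|p_k'-p_k|\le C_0\e_k,\qquad[h_{p_k'}-h_{p_k}]\le C_1\e_k,\qquad\frac{h_{p_k'}-h_{p_k}}{\e_k}\to v\ \text{ in }L^2(B_1).
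\]
Fix $\rho$ so that $(1+C_1)\rho^\kappa\le\rho^{1+s+\gamma}$. For $R\ge1$ we have $\|u_k-h_{p_k'}\|_R\le(1+C_1)\e_kR^\kappa$. For $\rho\le R\le1$ this norm is $o(\e_k)$, uniformly in $R$. Hence, for large $k$,
\[
\big[(u_k-h_{p_k'})(\rho\,\cdot)\big]=\rho^\kappa\sup_{R\ge\rho}R^{-\kappa}\|u_k-h_{p_k'}\|_R\le\rho^{1+s+\gamma}\e_k .
\]
Since also $t_k'\to0$, we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Write $h\coloneqq(x_n)_+^{1+s}$.

\textbf{Step 1:} (\emph{Localization}) Let $\zeta\in C_c^\infty(B_{7/2};[0,1])$ equal $1$ on $B_3$, and replace $u$ by $\zeta u+(1-\zeta)h$. By \eqref{kernel}, the new function is a solution in $B_2$ with right-hand side bounded by $C\e_*$. By Proposition \ref{C11}, $\|u-h\|_{L^\infty(\RR^n)}\to0$ as $\e_*\to0$. Together with Lemma \ref{dead}, this shows that for any $\delta>0$ and for $\e_*$ small enough,
\begin{equation}\label{strip}
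u=0\ \text{ in }B_1\cap\{x_n<-\delta\},\qquad u>0\ \text{ in }B_1\cap\{x_n>\delta\}.
\end{equation}

\textbf{Step 2:} (\emph{Iteration}) Let $z\in\Gamma\cap B_1$, and set
\[
r_k\coloneqq\rho^k\e_1,\qquad u^k(x)\coloneqq r_k^{-1-s}u(z+r_kx).
\]
The right-hand side of $u^k$ is $r_k^\sigma f(z+r_kx)$. Fix a small $\e>0$. If $\e_*$ is small enough, then $u^0$ satisfies the hypotheses of Lemma \ref{improve} with $p_0\coloneqq(1,e_n,-z_n/r_0)$.

Since $\gamma<\sigma$, the lemma can be iterated. We obtain $p_k=(c_k,\nu_k,t_k)\in\mathcal P$ such that
\[
[u^k-h_{p_k}]\le\rho^{k\gamma}\e,\qquad|c_{k+1}-c_k|+|\nu_{k+1}-\nu_k|+|\rho t_{k+1}-t_k|\le C\rho^{k\gamma}\e .
\]
The numbers $c_k$ stay in $[1/2,2]$ because $\e$ is small. From $|t_k|\le\rho|t_{k+1}|+C\rho^{k\gamma}\e$ and $|t_k|\le1$ we deduce that $|t_k|\le C\rho^{k\gamma}\e$. Thus $(c_k,\nu_k)$ converges to some $(c_z,\nu_z)$ with $|c_z-1|+|\nu_z-e_n|\le C\e$, and
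\begin{equation}\label{decay}
\big\|u(z+\cdot)-h_{(c_z,\nu_z,0)}\big\|_r\le C\e\,r^{1+s+\gamma}\qquad\text{for }0<r\le6 .
\end{equation}

\textbf{Step 3:} (\emph{The free boundary}) Let $z,z'\in\Gamma\cap B_1$ and $r\coloneqq|z-z'|$. Apply \eqref{decay} in $B_{2r}(z)$ and in $B_{3r}(z')$, and rescale by $r$. We find that the functions $h_p$ with parameters
\[
(c_z,\nu_z,0)\qquad\text{and}\qquad\big(c_{z'},\,\nu_{z'},\,\nu_{z'}\cdot(z'-z)/r\big)
\]
differ by at most $C\e r^\gamma$ in $L^2(B_2)$. Since $p\mapsto h_p$ is bi-Lipschitz,
\[
|\nu_z-\nu_{z'}|\le C\e\,|z-z'|^\gamma,\qquad|\nu_{z'}\cdot(z-z')|\le C\e\,|z-z'|^{1+\gamma}.
\]
The second inequality shows that each vertical segment of the cylinder $\{|x'|<1/2,\ |x_n|<1/2\}$ meets $\Gamma$ at most once. By \eqref{strip}, it meets $\Gamma$ at least once. The two inequalities then show that, in this cylinder, $\Gamma$ is the graph of a $C^{1,\gamma}$ function with normal $\nu_z$. By \eqref{strip}, $u$ is positive above the graph and zero below it.

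\textbf{Step 4:} (\emph{The solution}) By \eqref{decay} and the bound $u\le h+C$, we have $\|u(z+\cdot)\|_R\le CR^{1+s}$ for all $z\in\Gamma\cap B_1$ and all $R>0$. So the functions $r^{-1-s}u(z+r\,\cdot)$ are bounded in $L^1_*$. By Proposition \ref{C11} they are locally equi-Lipschitz, and hence \eqref{decay} implies \eqref{expansion}.

Next, let $x\in B_{1/4}\cap\{u>0\}$ and $d\coloneqq\operatorname{dist}(x,\Gamma)$. Then $\|u(x+d\,\cdot)\|_*\le Cd^{1+s}$, and $Lu=f$ in $B_d(x)$. Lemma \ref{interior} gives
\[
\|D^2u\|_{L^\infty(B_{d/2}(x))}\le Cd^\sigma,\qquad[D^2u]_{C^{0,\sigma}(B_{d/2}(x))}\le C .
\]
Since $u\in C^{1,1}$ and $u$ vanishes below the graph, these bounds imply that $u\in C^{2,\sigma}(B_{1/4})$.
\end{proof}

\section{The free boundary: regularity and structural properties}\label{FB}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0=0$. By Theorem \ref{nondeg}, it is enough to prove $(i)$ when the origin is non-degenerate. Let $\Lambda/r_k\to\C$, where $\C$ is a cone not contained in a hyperplane. Let $u_0$ and $\mu_0$ be given by Lemma \ref{compact}.

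Uniform convergence gives $\C\subset\{u_0=0\}$. Weak convergence of the measures gives $\supp\mu_0\subset\C$. Hence Theorem \ref{cones} applies to $u_0\not\equiv0$. A nonzero, nonnegative quadratic form vanishes only on a proper subspace, so $u_0$ is not a polynomial. Therefore $u_0=c\,(x\cdot\nu)_+^{1+s}$ with $c>0$.

Since $u_{r_k}\to u_0$ in $L^1_*$ and $f_{r_k}\to0$ uniformly, Theorem \ref{flat} applies, after a rotation, to $u_{r_k}/c$ for large $k$. This proves $(i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{structure}]
In each case listed in $(i)$, the sets $(\Lambda-x_0)/r$ converge to a closed cone as $r\to0^+$. By the density assumption this cone is not contained in a hyperplane, so Theorem \ref{main} applies.

For $(ii)$ we use the theorems of De Giorgi and Federer; see \cite[Chapters 15 and 16]{Ma}. The set $\Lambda$ has locally finite perimeter. At $\Hh^{n-1}$-a.e.\ point, either $\Lambda$ has density $0$ or $1$, or the point lies in the reduced boundary. By Theorem \ref{nondeg}$(ii)$, the density is never $1$ at a non-degenerate free boundary point. So it suffices to consider a non-degenerate point of the reduced boundary, say the origin.

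Let $r_k$, $u_0$, $\mu_k$ and $\mu_0$ be as in Lemma \ref{compact}, and set $\Lambda_k\coloneqq\Lambda/r_k$. The sets $\Lambda_k$ converge in $L^1_{\loc}$ to a closed half-space $H$, and their perimeter measures converge weakly to that of $H$. In particular, $u_0=0$ on $H$.

We claim that $\supp\mu_0\subset H$. Let $B_{2\varrho}(z)\subset\RR^n\setminus H$ with $\varrho\le1/4$. For large $k$, every interior point $x\in B_\varrho(z)$ of $\Lambda_k$ is the center of a ball of radius $t<\varrho/5$ in which $\Lambda_k$ fills exactly half of the volume. By Proposition \ref{C11} and the relative isoperimetric inequality,
\[
\mu_k(B_{5t}(x))\le Ct^{n-2\sigma}\le Ct^{n-1}\le C\operatorname{Per}(\Lambda_k;B_t(x)).
\]
By (C.2) and (C.3), $\mu_k$ vanishes on $\Gamma/r_k$. Vitali's covering lemma therefore gives
\[
\mu_k(B_\varrho(z))\le C\operatorname{Per}(\Lambda_k;B_{3\varrho/2}(z))\to0,
\]
which proves the claim. We now apply Theorem \ref{cones} with $\C=H$, and conclude as in the proof of Theorem \ref{main}.
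\end{proof}

\begin{rmk}\label{open}
We close with three problems that remain open.
\begin{itemize}
\item[$(i)$] In the second-order theory, monotonicity formulas make blow-ups homogeneous. No such formula is known for \eqref{thin}, and we cannot exclude a contact set that oscillates with the scale and has no conical blow-up. For $s\le3/2$, Theorems \ref{cones}--\ref{flat} show that this is the only obstruction. Indeed, if one limit $u_0$ from Lemma \ref{compact} is homogeneous, then either the point is regular or $u_0$ is a quadratic polynomial.
\item[$(ii)$] For $3/2<s<2$, hypersurfaces can carry the reaction $\mu$. Lemma \ref{hessian} then fails, and the constant $\tau$ in Proposition \ref{homogeneous} may be negative. A classification in this range requires a different argument.
\item[$(iii)$] We have assumed only that $f$ is bounded. When $f$ is smooth, we expect the free boundary to be $C^\infty$ near regular points.
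\end{itemize}
\end{rmk}

\end{document}
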